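# Optimal bounds on the norm of Wigner-type matrices from the norms of powers of the variance profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Mühlbacher bounded the spectral edge of a Wigner-type matrix in terms of the norms $\|S^j\|_\infty$ of powers of its variance profile. We determine the best possible bound of this kind. Given $\|S\|_\infty$ and any one further norm, we find it in closed form. Given all the norms, we prove a bound defined by the recursion $q_{j+1}q_{j-1}=q_j^2-\|S^j\|_\infty$, and show that it is optimal exactly when the norms are log-concave. Given an arbitrary set of norms, we identify the optimum by a polyhedral recursion with an explicit error bound. The Erdős–Mühlbacher bound is strictly improved whenever it is nontrivial.

## 1. Introduction

A *profile* is a symmetric $N\times N$ matrix $S$ with nonnegative entries. The equation
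$$-\frac1{m_x(\zeta)}=\zeta+\sum_yS_{xy}m_y(\zeta),\qquad \operatorname{Im}\zeta>0, \tag{1}$$
has a unique solution with $\operatorname{Im}m_x>0$. Each $m_x$ is the Stieltjes transform of a compactly supported symmetric probability measure $\rho_x$ [2, Theorem 2.1]. Put
$$\rho=\frac1N\sum_x\rho_x,\qquad r(S)=\max\operatorname{supp}\rho .$$
Then $r(S)$ is the asymptotic norm of a Hermitian random matrix with independent centered entries of variances $S_{xy}$.

Throughout, $\|M\|=\max_x\sum_y|M_{xy}|$. For $S\ne0$ we write $z_j=\|S^j\|/\|S\|^j$.

### 1.1 Previous results

Ajanki, Erdős and Krüger [1] proved $r(S)\le2\|S\|^{1/2}$. Erdős and Mühlbacher [7, Theorem 1.1] proved that, for each $J\in\mathbb N\cup\{\infty\}$,
$$r(S)\le\frac{\|S\|^{1/2}}{s_J},\qquad\text{where $s_J>0$ solves}\quad s\Big(\sum_{j=0}^Jz_js^j+\sum_{j>J}s^j\Big)=1. \tag{2}$$
In their notation $s_J=w_c(J)/2$. I know of no later improvement of this theorem.

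There are also exact variational formulas for $r(S)$, due to Lehner [11] and to Ottolini (see the discussion in [7]). Lehner's formula is developed further in [4], and Kunisky [10] writes it as a semidefinite program. These formulas take the whole matrix $S$ as input. They do not say how large $r(S)$ can be for given norms.

Other bounds come from operator theory. The edge $r(S)$ is twice the numerical radius of a weighted shift $T$ on a forest, with $\|T^j\|_{\rm op}^2=\|S^j\|$. Kittaneh's inequality [9] therefore gives $r(S)\le\|S\|^{1/2}(1+z_2^{1/4})$. The Haagerup–de la Harpe inequality [8] for nilpotent contractions corresponds to the limiting case $z_p=0$ of Theorem A below. We do not use this correspondence in the proofs.

### 1.2 New results

By *data* we mean a sequence $a=(a_j)_{j\ge1}$ in $(0,\infty]$ with
$$a_1<\infty,\qquad \lambda(a):=\inf_j a_j^{1/j}>0 .$$
We set $a_0=1$. The value $a_j=\infty$ means that $\|S^j\|$ is not given. The norms of the powers of a nonzero profile form data, because its spectral radius is positive. A matrix $K$ *obeys* $a$ if $\|K^j\|\le a_j$ for all $j$. Define
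$$\mathcal R(a)=\sup\{r(S): S\text{ is a profile of any size that obeys }a\}.$$

If some profile $S_0$ attains all the finite constraints, then requiring equality in them does not change the supremum: replace $S$ by $S\oplus S_0$. So $\mathcal R$ is the best possible bound on $r(S)$ in terms of the given norms.

**Theorem A (two norms).** Let $p\ge2$ and $0<z\le1$. Let $\theta=\theta_p(z)$ be the unique solution in $[0,\frac\pi{p+1})$ of
$$\cos\frac{(p+1)\theta}2=\begin{cases}\sqrt z,&p\text{ odd},\\[2pt] \sqrt z\,\cos(\theta/2),&p\text{ even}.\end{cases}$$
Then
$$\sup\{r(S):\|S\|\le1,\ \|S^p\|\le z\}=2\cos\theta_p(z).$$

By scaling, $r(S)\le2\|S\|^{1/2}\cos\theta_p(z_p)$. In particular, the following inequalities hold and are sharp:
$$r(S)\le\sqrt{\|S\|}+\sqrt{\frac{\|S^2\|}{\|S\|}},\qquad\quad r(S)\le2\|S\|^{1/2}\cos\frac{\arccos(2z_p-1)}{p+1}\quad(p\text{ odd}). \tag{3}$$

**Theorem B (all norms).** Let $a$ be data with $a_j\le a_1^j$ for all $j$. For $R>0$ consider the recursion
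$$q_0=1,\qquad q_1=R,\qquad q_{j+1}q_{j-1}=q_j^2-a_j\quad(j\ge1). \tag{4}$$
There is a smallest $R>0$ for which all $q_j$ are positive. Call it $\mathcal T(a)$. Then
$$\mathcal R(a)\le\mathcal T(a).$$
Equality holds if and only if $a$ is log-concave, that is, $a_j^2\ge a_{j-1}a_{j+1}$ for all $j\ge1$.

For arbitrary data, define the polyhedral cones
$$\mathcal C_n=\{(d_0,\dots,d_{n-1})\in[0,\infty)^n:\ d_{i+j}\le a_jd_i\text{ whenever }i+j<n,\ a_j<\infty\}.$$
Each is the cone over the polytope $\Delta_n=\mathcal C_n\cap\{d_0=1\}$. Let $\sigma:\mathcal C_n\to\mathcal C_{n-1}$ delete the first coordinate.

Fix $R>0$ and put $F_0=0$. We say that $F_n$ *exists* if $F_{n-1}$ exists and $F_{n-1}(\sigma d)<R$ for all $d\in\Delta_n$. In that case $F_n$ is the least concave majorant on $\Delta_n$ of
$$\psi_n(d)=\frac1{R-F_{n-1}(\sigma d)},$$
extended to $\mathcal C_n$ by homogeneity of degree one. Let
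$$\mathcal R_n(a)=\inf\{R>0:F_n\text{ exists}\}.$$
This number depends only on $a_1,\dots,a_{n-1}$.

**Theorem C (arbitrary data).** Each $F_n$ that exists is piecewise linear and is obtained from $F_{n-1}$ by a finite convex hull computation. For all data $a$ and all $n\ge2$,
$$\mathcal R_n(a)\le\mathcal R(a)\le\frac{\mathcal R_n(a)}{\cos\frac\pi{n+1}} .$$

Thus $\mathcal R_n(a)\to\mathcal R(a)$ with relative error $O(n^{-2})$. It also follows that all the norms beyond the $J$-th together can lower the optimal bound by at most the factor $\cos\frac\pi{J+2}$.

The last result is a simple explicit bound that beats (2) for every $J$, using the same information.

**Proposition D.** Let $S\neq0$ be a profile.

(i) Suppose $s>0$ and $h=\sum_{j\ge0}s^jS^j\mathbf 1$ converges. If $1\le h_-\le h_x\le h_+$ for all $x$, then
$$r(S)\le\frac{h_-+h_+-1}{\sqrt{s\,h_-h_+}} .$$

(ii) Fix $J\in\mathbb N\cup\{\infty\}$. Let $\hat z_0=1$, and let $\hat z_j$ be the minimum of $z_{i_1}\cdots z_{i_l}$ over all decompositions $j=i_1+\dots+i_l$ into positive parts of size at most $J$. Put $A(s)=\sum_{j\ge0}\hat z_js^j$. Then
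$$\frac{r(S)}{\|S\|^{1/2}}\le\inf_{0<s<1}\sqrt{\frac{A(s)}s}\le\frac1{s_J}.$$
The second inequality is strict unless $z_j=1$ for all $j\le J$.

So (2) is optimal only when it equals the trivial bound $2\|S\|^{1/2}$. The gap can be large. Since $s_J+s_J^2\le1$, the bound (2) is never below $1.618\,\|S\|^{1/2}$. The first bound in (3) is $(1+\sqrt{z_2})\|S\|^{1/2}$, and $z_2$ can be arbitrarily small.

**Random matrices.** Let $H$ be a Wigner-type matrix such that each moment of $\sqrt N H_{xy}$ is bounded uniformly in $x,y,N$. Then, for all $\varepsilon,D>0$,
$$\mathbb P\big(\|H\|_{\rm op}\ge r(S)+\varepsilon\big)\le C_{\varepsilon,D}N^{-D}$$
by [6, Corollary 2.3] or [3, Theorem 4.7]. Hence all the upper bounds above apply to $\|H\|_{\rm op}$, exactly as in [7, Corollary 1.2].

## 2. Three lemmas

Products, reciprocals and inequalities of vectors are taken coordinatewise. A *kernel* is a finite square matrix $K$ with nonnegative entries, not necessarily symmetric. A vector $v>0$ is an *$R$-supersolution* for $K$ if
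$$\frac1v+Kv\le R .$$
Define $r(K)$ as the infimum of those $R$ for which an $R$-supersolution exists. This quantity is nondecreasing in the entries of $K$, and $r(tK)=\sqrt t\,r(K)$ for $t>0$.

The first lemma is the diagonal case of Lehner's formula [11]. We include a proof.

**Lemma 1.** For a profile $S$, the two definitions of $r(S)$ agree.

*Proof.* If $R>\max\operatorname{supp}\rho$, then $v_x=-m_x(R)=\int(R-\tau)^{-1}\rho_x(d\tau)$ is positive. By (1), $1/v+Sv=R$.

Conversely, let $v$ be an $R$-supersolution, so that $v\ge(1+v\,Sv)/R$. Let $\mu_k$ be the vector of $2k$-th moments of the measures $\rho_x$. Expanding (1) at infinity gives
$$\mu_0=\mathbf 1,\qquad \mu_k=\sum_{i+j=k-1}\mu_i\,S\mu_j .$$
The partial sums $u_n=\sum_{k<n}\mu_kR^{-2k-1}$ therefore satisfy $u_0=0$ and $u_{n+1}\le(1+u_n\,Su_n)/R$. By induction $u_n\le v$. Hence $\mu_k\le R^{2k+1}v$ for all $k$, and every $\rho_x$ is supported in $[-R,R]$. ∎

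The sine weights in the next lemma are the classical ones from Fejér's inequality; compare [8].

**Lemma 2 (finite depth).** Let $n\ge2$. Suppose that $g_0=0$, that $g_1,\dots,g_n>0$, and that
$$\frac1{g_k}+Kg_{k-1}\le R\qquad(1\le k\le n). \tag{5}$$
Then $r(K)\le R/\cos\frac\pi{n+1}$.

*Proof.* Put $\omega_k=\sin\frac{k\pi}{n+1}$. Since $\omega_{k-1}+\omega_{k+1}=2\omega_k\cos\frac{\pi}{n+1}$, we have
$$Z:=\sum_{k=1}^{n-1}\omega_k\omega_{k+1}=\cos\frac\pi{n+1}\sum_{k=1}^n\omega_k^2 .$$
Let $v=Z^{-1}\sum_{k=1}^{n-1}\omega_{k+1}^2g_k$. Cauchy–Schwarz gives $Z^2\le Zv\sum_{k=1}^{n-1}\omega_k^2/g_k$. Therefore
$$\frac1v+Kv\le\frac1Z\sum_{k=1}^n\omega_k^2\Big(\frac1{g_k}+Kg_{k-1}\Big)\le\frac R{\cos\frac\pi{n+1}}.\qquad∎$$

The third lemma allows nonsymmetric kernels as extremal examples.

**Lemma 3 (symmetrization).** If a kernel $K$ obeys the data $a$, then $r(K)\le\mathcal R(a)$.

*Proof.* Fix $n\ge2$ and $0<t<1$. Define a kernel $L$ on the pairs $(x,i)$, $1\le i\le n$, by
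$$L_{(x,i),(y,i-1)}=tK_{xy}\qquad(2\le i\le n),$$
with all other entries zero. Then $L^n=0$, and $\|L^j\|\le t^j\|K^j\|<a_j$ for $j\geq 1$. A supersolution for $L$ is exactly a chain (5) for $tK$. Lemma 2 gives
$$r(L)\ge\sqrt t\,\cos\tfrac\pi{n+1}\;r(K). \tag{6}$$

Let $M$ be a positive integer. Replace each index $\xi=(x,i)$ by a block $B_\xi$ of $M^{n-i}$ indices. Define a profile by
$$S_{\alpha\beta}=\frac{L_{\xi\eta}}{|B_\eta|}+\frac{L_{\eta\xi}}{|B_\xi|}\qquad(\alpha\in B_\xi,\ \beta\in B_\eta).$$
Write $\bar v$ for the vector of block averages of $v$. Since $L_{\eta\xi}>0$ implies $|B_\xi|=M|B_\eta|$, we have
$$(Sv)_\alpha=(L_M\bar v)_\xi\quad(\alpha\in B_\xi),\qquad\text{where } L_M=L+M^{-1}L^{\mathsf T}.$$
It follows that $\|S^j\|=\|L_M^j\|$ for all $j$. If $v$ is an $R$-supersolution for $S$, then by Jensen's inequality $\bar v$ is one for $L_M$, and hence for $L$. So $r(S)\ge r(L)$.

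For large $M$, continuity gives $\|L_M^j\|\le a_j$ for $j<n$, and $\|L_M^j\|\le\lambda(a)^j$ for $n\le j<2n$. Every $j\ge n$ is a sum of integers in $[n,2n)$. Thus $\|L_M^j\|\le\lambda(a)^j\le a_j$ for all $j\ge n$, and $S$ obeys $a$.

Hence $\mathcal R(a)\ge r(L)$. Let $t\to1$ and $n\to\infty$ in (6). ∎

## 3. Proof of Theorem A

Both $\cos\frac{(p+1)\theta}2$ and $\cos\frac{(p+1)\theta}2/\cos\frac\theta2$ decrease strictly from $1$ to $0$ on $[0,\frac\pi{p+1}]$, as their logarithmic derivatives show. So $\theta$ is well defined.

If $z=1$, the vector $\mathbf 1$ is a $2$-supersolution, and the $1\times1$ profile $S=(1)$ has $r(S)=2$. Assume from now on that $z<1$. Set
$$R=2\cos\theta,\qquad k=\lfloor p/2\rfloor,\qquad\gamma=\tfrac{p+1}2\theta<\tfrac\pi2,\qquad\delta=(k+1)\theta-\gamma .$$
Then $\delta=0$ for odd $p$ and $\delta=\theta/2$ for even $p$. In both cases
$$\sqrt z=\frac{\cos\gamma}{\cos\delta},\qquad1-z=\frac{\sin(\gamma+\delta)\sin(\gamma-\delta)}{\cos^2\delta}.$$

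### Step 1: two scalar sequences

The function
$$P(t)=\tan\gamma+\cot t=\frac{\cos(\gamma-t)}{\cos\gamma\,\sin t}$$
is decreasing on $(0,\pi)$. The formula for $1-z$ gives
$$(1-z)P(\gamma+\delta)=\tan\gamma-\tan\delta,\qquad(1-z)P(\gamma-\delta)P(\gamma+\delta)=\sec^2\gamma. \tag{7}$$

Define $X_i$ and $Y_i$ for $0\le i\le p$ by the conditions
$$X_i=-\cot((i+1)\theta)\quad(i\le k),\qquad Y_i=\tan((i+1)\theta-\gamma)\quad(i\ge k),$$
$$Y_i=(1-z)X_i+z\tan\gamma\quad(\text{all }i).$$
They are consistent at $i=k$ by the first identity in (7). Both sequences increase strictly, and $X_p=Y_p=\tan\gamma$. Put
$$C_i=\cos\theta+X_i\sin\theta,\qquad W_i=\cos\theta+Y_i\sin\theta=(1-z)C_i+zC_p .$$
Then $0=C_0<C_1<\dots<C_p=W_p$.

**Claim.** For $0\le i<p$,
$$\frac1{C_{i+1}}+C_i\le R,\qquad\frac1{W_{i+1}}+W_i\le R. \tag{8}$$
The first is an equality for $i<k$, and the second is an equality for $i\ge k$.

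To prove this, let $G(X,X')=1+XX'-(X'-X)\cot\theta$. Expanding gives
$$1+C_iC_{i+1}-RC_{i+1}=\sin^2\theta\;G(X_i,X_{i+1}),$$
and the same identity holds with $W,Y$ in place of $C,X$. By the subtraction formula for the tangent, $G(X_i,X_{i+1})=0$ for $i<k$ and $G(Y_i,Y_{i+1})=0$ for $i\ge k$. This gives the stated equalities.

Next put $P_i=\tan\gamma-X_i$, so that $Y_i=\tan\gamma-(1-z)P_i$. Substitution gives
$$G(Y_i,Y_{i+1})-(1-z)G(X_i,X_{i+1})=z\big[\sec^2\gamma-(1-z)P_iP_{i+1}\big]. \tag{9}$$
The $P_i$ are nonnegative and decreasing. Since $k\theta\le\gamma-\delta$, we have
$$P_{k-1}=P(k\theta)\ge P(\gamma-\delta)\ge P(\gamma+\delta)=P_k .$$
By (7), the right side of (9) is therefore nonpositive for $i<k$ and nonnegative for $i\ge k$. In the first case we get $G(Y_i,Y_{i+1})\le0$. In the second we get $G(X_i,X_{i+1})\le0$. This proves the claim.

### Step 2: the upper bound

Suppose $\|S\|\le1$ and $\|S^p\|\le z$. Put $c_j=C_{j+1}-C_j>0$ and
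$$v=\sum_{j=0}^{p-1}c_jS^j\mathbf 1 .$$
Fix $x$ and let $d_j=(S^j\mathbf 1)_x$. Then
$$1=d_0\ge d_1\ge\dots\ge d_p\ge0,\qquad d_p\le z. \tag{10}$$
Moreover $(1/v+Sv)_x=\Phi(d)$, where
$$\Phi(d)=\Big(\sum_{j<p}c_jd_j\Big)^{-1}+\sum_{j<p}c_jd_{j+1}$$
is convex on the polytope (10).

For $0\le i<p$, let $e^{i,t}$ be the vector whose coordinates $0,\dots,i$ equal $1$ and whose other coordinates equal $t$. Then
$$d=\sum_{i<p}\frac{d_i-d_{i+1}}{1-d_p}\,e^{i,d_p}$$
is a convex combination. Each $e^{i,d_p}$ is in turn a convex combination of $e^{i,0}$ and $e^{i,z}$. Finally,
$$\Phi(e^{i,0})=\frac1{C_{i+1}}+C_i,\qquad\Phi(e^{i,z})=\frac1{W_{i+1}}+W_i .$$
By (8) and convexity, $\Phi(d)\le R$. Hence $r(S)\le R$.

### Step 3: sharpness

Define a kernel on $\{1,\dots,p\}$ whose nonzero entries are
$$K_{i,i-1}=1\quad(2\le i\le p,\ i\ne k+1),\qquad K_{k+1,k}=1-z,\qquad K_{k+1,p}=z .$$
Clearly $\|K\|=1$. Regard $K$ as a Markov chain that is killed on leaving state $1$. To survive $p$ steps, the chain must visit $k+1$ and jump to $p$ at its first visit. Thus $\|K^p\|\le z$.

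Let $u_i=C_i$ for $1\le i\le k$, and $u_i=W_i$ for $k<i\le p$. The equality cases of (8) say that $1/u+Ku=R$. For $i>k$ we have $u_i=\cos(i\theta-\gamma)/\cos((i+1)\theta-\gamma)$, so
$$\prod_{i=k+1}^pu_i=\frac{\cos\delta}{\cos\gamma}=z^{-1/2}. \tag{11}$$
Define a positive row vector $\ell$ by $\ell_p=1$ and $\ell_i=u_i^2K_{i+1,i}\ell_{i+1}$ for $i<p$. Then $(\ell K)_i=\ell_i/u_i^2$. This holds for $i<p$ by definition, and for $i=p$ by (11). So for every $v>0$,
$$\ell\Big(\frac1v+Kv\Big)=\sum_i\ell_i\Big(\frac1{v_i}+\frac{v_i}{u_i^2}\Big)\ge\sum_i\frac{2\ell_i}{u_i}=\ell\Big(\frac1u+Ku\Big)=R\sum_i\ell_i .$$
Hence $r(K)\ge R$. Apply Lemma 3 with $a_1=1$, $a_p=z$ and all other $a_j=\infty$. ∎

## 4. Proof of Theorem B

### Step 1: the threshold

Let $I_n$ be the open set of those $R>0$ for which $q_1,\dots,q_n>0$. Rewrite (4) as
$$\frac{q_{j+1}}{q_j}=\frac{q_j}{q_{j-1}}\Big(1-\frac{a_j}{q_j^2}\Big).$$
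By induction, increasing $R$ or decreasing the $a_j$ preserves positivity and does not decrease any $q_j$ or $q_j/q_{j-1}$.

For $a_j=a_1^j$ and $R=2\sqrt{a_1}$, the solution is $q_j=(j+1)a_1^{j/2}$. So in general $I_n=(\mathcal T_n,\infty)$ for some $\mathcal T_n$, and $\mathcal T:=\sup_n\mathcal T_n\le2\sqrt{a_1}$.

For $R>\mathcal T$, equation (4) gives $q_j>\sqrt{a_j}$ for all $j\geq1$. Let $R\downarrow\mathcal T$. By continuity and induction on $j$,
$$q_j\ge\sqrt{a_j}>0\qquad\text{at }R=\mathcal T. \tag{12}$$
So $\mathcal T=\mathcal T(a)$ is the asserted minimum, and $\mathcal T_n<\mathcal T$ for every $n$.

### Step 2: the upper bound

Let $S$ obey $a$, and let $R\in I_{n+1}$. For $0\le j\le n$ put
$$b_j=\frac{q_j}{q_{j+1}},\qquad c_j=\frac1{q_jq_{j+1}} .$$
Then $b_0=c_0=1/R$. For $j\ge1$,
$$b_j-b_{j-1}=a_jc_j,\qquad c_j=c_{j-1}b_{j-1}b_j .$$
Define the vectors $d_j=S^j\mathbf 1$ and $V_j=\sum_{i\le j}c_id_i$, with $V_{-1}=0$. Since $0\le d_i\le a_i$, we have $1/R\le V_j\le b_j$.

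Now $1/V_{j-1}-1/V_j=c_jd_j/(V_{j-1}V_j)$ for $j\geq1$, and $SV_{n-1}=\sum_{j=1}^nc_{j-1}d_j$. Telescoping gives
$$R-\frac1{V_n}-SV_{n-1}=\sum_{j=1}^nc_{j-1}d_j\Big(\frac{b_{j-1}b_j}{V_{j-1}V_j}-1\Big)\ge0. \tag{13}$$

Take $R=\mathcal T$. The $b_j$ increase, and (12) gives $b_0\cdots b_{j-1}=1/q_j\le\lambda(a)^{-j/2}$. Hence $\sup_jb_j\le\lambda(a)^{-1/2}$, and $V=\lim V_n$ is finite. By (13), $V$ is a $\mathcal T$-supersolution. This proves $\mathcal R(a)\le\mathcal T$.

### Step 3: equality for log-concave data

Put $\beta_j=a_j/a_{j-1}$, and assume $\beta_1\ge\beta_2\ge\cdots$. On $\{0,\dots,n-1\}$ let $\chi_j$ be the indicator of $\{i:i\ge j\}$, so that $\chi_j=0$ for $j\ge n$. Define a matrix $K$ by
$$K\chi_j=\beta_{j+1}\chi_{j+1}.$$
Its $i$-th column is $\beta_{i+1}\chi_{i+1}-\beta_{i+2}\chi_{i+2}\ge0$. So $K$ is a strictly lower triangular kernel. It obeys $a$, because $K^j\mathbf 1=a_j\chi_j$.

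Let $v$ be an $R$-supersolution for $K$. We show by induction on $k=0,\dots,n-1$ that $q_{k+1}>0$ and $v_k\ge b_k$. Suppose this holds for all smaller indices. Then $v\ge\sum_{j<k}a_jc_j\chi_j$ on $\{0,\dots,k-1\}$. Since $K$ is strictly lower triangular,
$$(Kv)_k\ge\sum_{j=1}^ka_jc_{j-1}=\sum_{j=1}^k\Big(\frac{q_j}{q_{j-1}}-\frac{q_{j+1}}{q_j}\Big)=R-\frac{q_{k+1}}{q_k}.$$
Thus $0<1/v_k\le q_{k+1}/q_k$, which completes the induction.

It follows that $R\in I_n$, so $r(K)\ge\mathcal T_n$. Lemma 3 gives $\mathcal R(a)\ge\sup_n\mathcal T_n=\mathcal T$.

### Step 4: strict inequality otherwise

Suppose $\beta_{k+1}>\beta_k$ for some $k\ge1$. Let $S$ obey $a$, take $R=\mathcal T$, and use the notation of Step 2. All constants below depend only on $a$ and $k$.

Put $y_j=d_j/a_j$. Then $0\le y_j\le1$ and $Sy_j=\beta_{j+1}y_{j+1}$. The bracket in the $j$-th term of (13) is at least
$$\frac{b_j-V_j}{b_j}=\frac1{b_j}\sum_{i\le j}a_ic_i(1-y_i).$$
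Let $f=(y_k-y_{k-1})_+$, and note that $f\le y_k(1-y_{k-1})$. Keep only the terms $j=k$ and $j=k+1$ in (13), and let $n\to\infty$. For some $\kappa>0$ we obtain
$$R-\frac1V-SV\ge\kappa f+\kappa\,y_{k+1}(1-y_{k+1}).$$

Put $U=V-\eta f$, where $\eta=\min\{\frac1{2R},\frac\kappa{2R^2}\}$. Then $U\ge\frac1{2R}$, and
$$\frac1U-\frac1V\le2R^2\eta f\le\kappa f .$$
Also $Sf\ge(Sy_k-Sy_{k-1})_+\ge(\beta_{k+1}y_{k+1}-\beta_k)_+$. Hence
$$R-\frac1U-SU\ge\kappa\,y_{k+1}(1-y_{k+1})+\eta(\beta_{k+1}y_{k+1}-\beta_k)_+\ge\kappa'y_{k+1} \tag{14}$$
for some $\kappa'>0$. The last step holds because $\beta_{k+1}>\beta_k$, so that $\kappa(1-t)+\eta(\beta_{k+1}-\beta_k/t)_+$ is bounded away from zero for $0<t\le1$.

By Step 1 we may fix $R'\in(\mathcal T_{k+1},R)$. Let $c_j'$ and $V_j'$ be the objects of Step 2 for $R'$. By (13),
$$\frac1{V'_k}+SV'_k\le R'+c'_ka_{k+1}y_{k+1}. \tag{15}$$
Choose $\varepsilon\in(0,1)$ with $\varepsilon c'_ka_{k+1}\le(1-\varepsilon)\kappa'$. By (14), (15) and convexity, $(1-\varepsilon)U+\varepsilon V'_k$ is a supersolution with parameter $R-\varepsilon(R-R')$. This number is less than $\mathcal T$ and does not depend on $S$. So $\mathcal R(a)<\mathcal T$. ∎

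**Remark (a finite test).** Let $\|S\|=1$, and run (4) with $a_j=z_j$. If $q_1,\dots,q_J>0$ and $q_J-q_{J-1}\ge\sqrt{z_J}$, then $r(S)\le R$.

To see this, continue the recursion with $a_j=z_J\geq z_j$ for $j\ge J$. If $q_j-q_{j-1}\ge\sqrt{z_J}$, then
$$q_{j+1}=\frac{(q_j-\sqrt{z_J})(q_j+\sqrt{z_J})}{q_{j-1}}\ge q_j+\sqrt{z_J}.$$
So all $q_j$ are positive, and Theorem B applies.

## 5. Proof of Theorem C

The argument follows the pattern of the Bellman function method for sharp martingale inequalities [5].

**Structure of $F_n$.** Suppose that $F_n$ exists and that $F_{n-1}$ is a minimum of finitely many linear forms. Then $\Delta_n$ is a finite union of polytopes on each of which $F_{n-1}\circ\sigma$ is affine. On each of them $\psi_n$ is convex.

Let $E_n$ be the finite set of all their vertices. A concave function that dominates $\psi_n$ on $E_n$ dominates it on all of $\Delta_n$. Therefore
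$$F_n(d)=\max\Big\{\sum_{e\in E_n}t_e\psi_n(e):\ t_e\ge0,\ \sum_{e\in E_n}t_ee=d\Big\}\qquad(d\in\mathcal C_n). \tag{16}$$
The graph of $F_n$ over $\Delta_n$ is thus the upper boundary of the convex hull of the points $(e,\psi_n(e))$, $e\in E_n$. So $F_n$ is again a minimum of finitely many linear forms. In particular it is superadditive.

By induction, increasing $R$ preserves existence and decreases $F_n$. For $R=2\sqrt{a_1}$, another induction shows that every $F_n$ exists and satisfies $F_n(d)\le d_0/\sqrt{a_1}$. Hence $\mathcal R_n(a)$ is finite and can be located by bisection.

**Upper bound.** Suppose $F_n$ exists at $R$, and let $S$ obey $a$. Put
$$D_k(x)=\big((S^j\mathbf 1)_x\big)_{0\le j<k}.$$
Since $S^{i+j}\mathbf 1\le a_jS^i\mathbf 1$ whenever $a_j<\infty$, we have $D_k(x)\in\Delta_k$. Also $\sigma D_k(x)=\sum_yS_{xy}D_{k-1}(y)$.

Let $g_0=0$ and $g_k(x)=F_k(D_k(x))$ for $1\le k\le n$. By superadditivity and homogeneity,
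$$(Sg_{k-1})_x\le F_{k-1}(\sigma D_k(x)).$$
Since $F_k\ge\psi_k>0$,
$$\frac1{g_k(x)}\le R-F_{k-1}(\sigma D_k(x)).$$
Adding these inequalities gives (5). Lemma 2 then gives $r(S)\le R/\cos\frac\pi{n+1}$, which proves the upper bound.

**Lower bound.** Let $0<R<\mathcal R_n(a)$. Let $m\le n$ be the first index for which $F_m$ does not exist. Then $m\ge2$, and some $d^*\in\Delta_m$ satisfies $F_{m-1}(\sigma d^*)\ge R$.

We build a kernel $K$ on a finite rooted tree with labelled vertices.

- The root has label $d^*$.
- At a vertex $x$ with label $d\in\Delta_k$, $k\ge2$, choose a decomposition $\sigma d=\sum_{e\in E_{k-1}}t_ee$ that is optimal in (16). For each $e$ with $t_e>0$, give $x$ a child $y$ with label $e$, and set $K_{xy}=t_e$.
- Vertices with labels in $\Delta_1$ have no children. All other entries of $K$ are zero.

Let $x$ have label $d\in\Delta_k$. By induction on $k$, the number $(K^j\mathbf 1)_x$ equals $d_j$ for $j<k$ and vanishes for $j\ge k$. Since $d_j\le a_j$, the kernel $K$ obeys $a$.

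Suppose $v$ were an $R$-supersolution for $K$. We claim that $(Kv)_x\ge F_{k-1}(\sigma d)$ at every such vertex $x$. This is trivial for $k=1$. If it holds at a child $y$ with label $e$, then $v_y\ge\psi_{k-1}(e)$. Summing over the children gives
$$(Kv)_x\ge\sum_et_e\psi_{k-1}(e)=F_{k-1}(\sigma d),$$
which proves the claim.

At the root we obtain $Kv\ge R$, contradicting $1/v+Kv\le R$. Hence $r(K)\ge R$, and Lemma 3 gives $\mathcal R(a)\ge R$. Let $R\uparrow\mathcal R_n(a)$. ∎

## 6. Proof of Proposition D

(i) We have $Sh=(h-1)/s$. Take $v=\tau h$ with $\tau=\sqrt{s/(h_-h_+)}$. Since $(h-h_-)(h-h_+)\le0$,
$$\frac1v+Sv=\frac\tau s\Big(\frac{h_-h_+}h+h-1\Big)\le\frac\tau s\,(h_-+h_+-1).$$
This is the claimed bound.

(ii) Normalize $\|S\|=1$. We have $z_j\le\hat z_j\le1$ and $\hat z_{i+j}\le\hat z_i\hat z_j$, and $\hat z_j=z_j$ for $j\le J$. Part (i) with $h_-=1$ and $h_+=A(s)$ gives the first inequality.

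Let $s_*\in(0,1)$ solve $s_*A(s_*)=1$. It exists because $A(s)\ge1+s$. The series $A$ is coefficientwise at most the series in (2), so $s_*\ge s_J$. Thus
$$\sqrt{A(s_*)/s_*}=1/s_*\le1/s_J,$$
which gives the second inequality.

Now suppose $z_j<1$ for some $j\le J$. Then $A(1/2)<2$, so $s_*>1/2$ and $A(s_*)<2$. By submultiplicativity,
$$s_*A'(s_*)=\sum_{i\ge1}\sum_{j\ge0}\hat z_{i+j}s_*^{i+j}\le\big(A(s_*)-1\big)A(s_*)<A(s_*).$$
So $A(s)/s$ has negative derivative at $s_*$, and the second inequality is strict. ∎

## 7. Two examples

**Sample covariance matrices.** Consider the Hermitian linearization of an $M\times N$ matrix, $M\le N$, whose entries have variance $1/N$. Its profile has $\|S\|=1$ and $z_j=(M/N)^{\lfloor j/2\rfloor}$. The first bound in (3) gives $1+\sqrt{M/N}$, which is exactly the Marchenko–Pastur edge for singular values. For $M/N=1/4$ the bounds are as follows.

| Bound | Value |
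|---|---|
| (2) with $J=2$ | 1.902 |
| (2) with $J=\infty$ | 1.725 |
| Kittaneh's inequality | 1.707 |
| Theorem A with $p=2$ (exact) | 1.5 |

**Rank-one profiles.** Here $z_j=z_2^{\,j-1}$ for $j\ge1$. The extremal kernel of Section 3 for $p=2$ and $z=z_2$ has exactly these norms. By Theorem A and Lemma 3, the bound $\|S\|^{1/2}(1+\sqrt{z_2})$ is therefore optimal even when all the norms are given.

The example in the appendix of [7] has rank one. Take $S_{ij}=N^{-1}e^{(i+j)/N}$ for $0\le i,j<N=500$. This normalization reproduces the value $2\|S\|^{1/2}\approx4.316$ given there, and it has $z_2\approx0.6846$. Formula (2) with $J=\infty$ gives $4.00$, and the optimal bound from the norms is $3.94$. The value $3.870$ reported in [7] lies below this optimum, so it cannot be the value of (2) and appears to be a numerical slip.

Proposition D(i) can also use the smallest coordinate of $h$, which the norms do not determine. With $s=1/\|S\|$ it gives $3.83$. The simulated norm in [7] is about $3.68$.
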